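\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\title{A Kamowitz--Scheinberg theorem for weighted automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kamowitz--Scheinberg theorem places the unit circle in the spectrum of every non-periodic automorphism $U$ of a commutative semisimple Banach algebra. We determine what becomes of this theorem for weighted automorphisms $T=wU$ with an invertible weight $w$. We prove that the part of the spectrum shared by $T$ and its extension to the uniform closure of the algebra always separates $0$ from $\infty$. This answers a problem of Kitover and Orhon in the affirmative. Conversely, every compact subset of the punctured plane that separates $0$ from $\infty$ is the essential spectrum of such an operator, and is its whole spectrum after two simple eigenvalues are added. In particular, the spectrum need not contain any circle centered at the origin. We also characterize the Jordan curves that occur as spectra by a multiplicative semigroup condition. The only smooth ones are the centered circles, but there are others with corners. All of the realizations take place in reproducing kernel Hilbert algebras.
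\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An automorphism of a commutative semisimple Banach algebra acts by composition with a homeomorphism of the maximal ideal space, and its multiplicativity restricts its spectrum. The basic result in this direction was proved in 1969 by Kamowitz and Scheinberg \cite{KS}: unless some power of the automorphism is the identity, its spectrum contains the unit circle. The theorem makes no assumption on the norm of the algebra or on the dynamics of the homeomorphism.

A related line of work concerns weighted automorphisms $T=wU$, that is, operators of the form $f\mapsto w\cdot(f\circ\varphi)$. Their spectra have been described in terms of the dynamics of $\varphi$ for uniform algebras \cite{Ki79,Ki11} and, recently, for algebras of differentiable functions on domains \cite{Ki26}. In these settings, non-periodicity produces circles or annuli centered at the origin. For general algebras, Kitover and Orhon \cite{KO} obtained weighted versions of the Kamowitz--Scheinberg theorem under additional growth or dynamical hypotheses, and asked whether these can be removed.

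The difficulty is that $T$ is not multiplicative, so one has to test its resolvent on functions localized near a piece of an orbit. The norm of the algebra gives no control over the cost of such localization. Normal family arguments avoid this problem by passing to the supremum norm, but they require bounds on the products of $w$ along orbits that are not available in general.

\subsection{Our contributions}

We prove a weighted Kamowitz--Scheinberg theorem with no additional hypotheses, and show that its conclusion is optimal. The argument has three main components:
\begin{itemize}
\item Localization by high powers $g^M$ of a single function with spectral radius one. The norms of these powers grow subexponentially in every Banach algebra.
\item A quantitative form of the Fabry--P\'olya gap theorem, stable under exponentially small errors. It removes the contribution of the sparse times at which an orbit returns to the region where $g$ is large.
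\item Hilbert algebras of sequences, with kernels obtained from a weighted Fock space \cite{GLMPSS}, on which the shift has prescribed spectrum and index. Joining two of them gives weighted automorphisms with prescribed essential spectrum.
\end{itemize}
The outcome is that the general substitute for ``contains the unit circle'' is ``separates $0$ from $\infty$.'' This property characterizes the essential spectra of non-periodic weighted automorphisms. For Jordan curves, we also find the exact condition for being the full spectrum.

\subsection{Plan of the paper}

Section~\ref{sec:prelims} fixes the setting and notation, and Section~\ref{sec:background} reviews earlier work and states the problems under study. The main results are collected in Section~\ref{sec:results}. We prove the separation theorem in Section~\ref{sec:separation}, its converse in Section~\ref{sec:realization}, and the characterization of Jordan curves in Section~\ref{sec:jordan}. Section~\ref{sec:examples} contains two examples and Section~\ref{sec:discussion} a discussion. The gap estimate is proved in Appendix~\ref{app:gap}.

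\section{Preliminaries and notation}
\label{sec:prelims}

\subsection{Weighted automorphisms}

Let $A$ be a unital, commutative, semisimple complex Banach algebra, regarded as an algebra of functions on its maximal ideal space. We write $X$ for its Shilov boundary. Then $\|f\|_\infty=\max_X|f|$ is the spectral radius of $f$, and it vanishes only for $f=0$. An automorphism $U$ of $A$ is bounded and has the form $Uf=f\circ\varphi$ for a homeomorphism $\varphi$ with $\varphi(X)=X$; see, e.g., \cite{Kaniuth}. We call $U$ \emph{non-periodic} if $U^n\ne I$ for all $n\geq1$.

A \emph{non-periodic weighted automorphism} is an operator $T=wU$ on such an algebra, where $U$ is non-periodic and $w$ is invertible in $A$. Its powers are given by
\[
T^nf=w_n\cdot(f\circ\varphi^n),\qquad
w_n=\prod_{j=0}^{n-1}w\circ\varphi^j,\qquad
w_{-n}=\frac1{w_n\circ\varphi^{-n}},
\]
where the first formula holds for $n\in\Z$ and the other two for $n\geq 0$. In particular, $T^{-1}=w_{-1}U^{-1}$ is again a non-periodic weighted automorphism.

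Let $\check A$ be the closure of $A|_X$ in $C(X)$, and let $\check T$ be the extension of $T$ to $\check A$. Estimating the norms of $\check T^{\pm1}$ gives
\begin{equation}
\label{eq:annulus}
\sigma(\check T)\subseteq\{z:\min_X|w|\leq|z|\leq\max_X|w|\}.
\end{equation}
We will use the following elementary properties.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} For every nonempty open $W\subseteq X$ there is $g\in A$ with $\|g\|_\infty=1$ and $|g|\leq1/2$ on $X\setminus W$.
\item\label{A2} If $\|g\|_\infty=1$, then $\|g^M\|^{1/M}\to1$ as $M\to\infty$.
\item\label{A3} For every $L\geq1$ there is a nonempty open $W\subseteq X$ with $W\cap\varphi^j(W)=\emptyset$ for $0<|j|<L$.
\end{enumerate}
Property~\ref{A1} follows from minimality of the Shilov boundary by taking powers, and \ref{A2} is the spectral radius formula. If \ref{A3} failed, every point of $X$ would have period less than $L$, and we would have $U^{L!}=I$.

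\subsection{Notation}

We write $\D$ for the open unit disc, $\T$ for its boundary, $\hat\C$ for the Riemann sphere, and $\C^*=\C\setminus\{0\}$. Products and quotients of subsets of $\hat\C$ are taken elementwise. A \emph{centered circle} is a set $r\T$ with $r>0$. A compact set $K\subset\C^*$ \emph{separates $0$ from $\infty$} if these points lie in different components of $\hat\C\setminus K$. The essential spectrum $\sigma_e(T)$ is the set of $\lambda$ for which $T-\lambda$ is not Fredholm. A \emph{simple isolated eigenvalue} is an isolated point of the spectrum whose Riesz projection has rank one.

A set $W\subseteq X$ is \emph{wandering} if $W\cap\varphi^j(W)=\emptyset$ for all $j\neq0$. A set of integers is \emph{$L$-separated} if its distinct elements differ by at least $L$.

We need the two-constants inequality in the following form. It is obtained by applying Hadamard's three-circles theorem along a finite chain of balls.

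\begin{lem}
\label{lem:two}
Let $D\subseteq\C^d$ be a domain, $D_0$ an open ball with $\overline{D_0}\subset D$, and $Q_0\subset D$ a compact set. There exist a compact set $Q_1\subset D$ containing $D_0\cup Q_0$ and a number $\theta\in(0,1)$ such that every holomorphic function $F$ on $D$ satisfies
\[
\sup_{Q_0}|F|\leq\Big(\sup_{D_0}|F|\Big)^\theta\Big(\sup_{Q_1}|F|\Big)^{1-\theta}.
\]
\end{lem}

\section{Background and previous work}
\label{sec:background}

\subsection{Automorphisms}

We begin by recalling the unweighted result.

\begin{thm}[Kamowitz--Scheinberg \cite{KS}]
\label{thm:KS}
The spectrum of a non-periodic automorphism of a commutative semisimple Banach algebra contains $\T$.
\end{thm}

Johnson \cite{Jo} gave a proof through translation-invariant subalgebras of $\ell^\infty(\Z)$. Gorin \cite{Go} deduced the theorem from a result about operators acting on a pair of Banach spaces. Scheinberg \cite{Sc} showed that the spectrum need not be rotation invariant. His examples use Hadamard products of analytic functions and multiplicative semigroups in the plane, and are forerunners of the sequence algebras in Section~\ref{sec:realization}.

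\subsection{Weighted automorphisms}

Kitover and Orhon \cite[Theorems~2.1 and~2.4]{KO} proved that $\T\subseteq\sigma(T)$ in each of two situations:
\begin{enumerate}[(i)]
\item The non-quasianalyticity condition $\sum_{n\in\Z}|\log\|\check T^n\||/(1+n^2)<\infty$ holds.
\item We have $\sigma(\check T)\subseteq\T$, the map $\varphi$ has no periodic points in $X$, and every point of $X$ is a peak point for $\check A$.
\end{enumerate}
Condition (i) also implies $\sigma(\check T)\subseteq\T$, which leads to the following question.

\begin{prob}[{\cite[Problem~2.3]{KO}}]
\label{prob:KO}
Let $U$ be a non-periodic automorphism of $A$, let $w\in A$, and set $T=wU$. Does $\sigma(\check T)\subseteq\T$ imply $\T\subseteq\sigma(T)$?
\end{prob}

For arbitrary invertible weights, the natural counterpart of Theorem~\ref{thm:KS} is the next question. To our knowledge, it goes back to Gorin and Kitover \cite{GK}.

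\begin{prob}
\label{prob:GK}
Does the spectrum of every non-periodic weighted automorphism contain a centered circle?
\end{prob}

Two devices from \cite{KO} reappear below: matching the resolvents of $T$ and $\check T$, and testing them on functions that peak near a point. The gap estimate takes the place of the normal family arguments of that paper.

\subsection{Reproducing kernel Hilbert algebras}
\label{sec:rkha}

Our examples belong to the following class, introduced by Giannakis and Montgomery \cite{GM}.

\begin{defn}
A reproducing kernel Hilbert space $\cH$ is a \emph{reproducing kernel Hilbert algebra} (RKHA) if pointwise multiplication extends to a bounded operator $\cH\otimes\cH\to\cH$ on the Hilbert space tensor product.
\end{defn}

Under an equivalent norm, an RKHA is a commutative Banach algebra. It is semisimple because it consists of functions. Finite direct sums, closed subalgebras, and restrictions to subsets of RKHAs are again RKHAs.

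Giannakis, Latifi Jebelli, Montgomery, Pfeffer, Schumacher, and Slawinska \cite[Section~5.1]{GLMPSS} showed that a symmetric Fock space with weights $c_k^{-1}$ is a Banach algebra when $(c_k)$ is positive, summable, and subconvolutive, $c*c\leq Cc$. Pulling this algebra back along a feature map turns a suitably bounded kernel $\kappa$ into the kernel $\sum_kc_k\kappa^k$ of an RKHA. We use this construction in Section~\ref{sec:onesided}, and include the short proof of the case that we need.

\section{Main results}
\label{sec:results}

\subsection{Separation}

Our first result holds for every algebra, automorphism, and weight in the setting of Section~\ref{sec:prelims}.

\begin{thm}
\label{thm:sep}
Let $T$ be a non-periodic weighted automorphism, and set $E=\sigma(T)\cap\sigma(\check T)$.
\begin{enumerate}[(i)]
\item The set $E$ separates $0$ from $\infty$.
\item Let $\Omega_0$ and $\Omega_\infty$ be the components of $\hat\C\setminus E$ containing $0$ and $\infty$. Then either some centered circle is disjoint from $\Omega_0\cup\Omega_\infty$, or $X$ has a nonempty wandering open subset.
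\end{enumerate}
\end{thm}

\begin{proof}
See Section~\ref{sec:separation}.
\end{proof}

\begin{cor}
\label{cor:KO}
Problem~\ref{prob:KO} has an affirmative answer.
\end{cor}

\begin{proof}
Since $\check T$ is onto, there is $f\in A$ with $\|1-wf\|_\infty<1$. Thus $wf$, and hence $w$, is invertible in $A$. By Theorem~\ref{thm:sep}, the subset $E$ of $\T$ separates $0$ from $\infty$. Therefore $E=\T$.
\end{proof}

By \eqref{eq:annulus}, the case $w=1$ is Theorem~\ref{thm:KS} for unital algebras.

\subsection{Realization}

The next theorem shows that the conclusion of Theorem~\ref{thm:sep}(i) cannot be improved.

\begin{thm}
\label{thm:real}
Let $K\subset\C^*$ be a compact set that separates $0$ from $\infty$. For all $a,b\in\C^*$ with $|a|$ sufficiently large and $|b|$ sufficiently small, there is a non-periodic weighted automorphism $T$ of a unital RKHA such that
\[
\sigma(T)=K\cup\{a,b\},\qquad \sigma_e(T)=K,
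\]
and $a,b$ are simple isolated eigenvalues.
\end{thm}

\begin{proof}
See Section~\ref{sec:realization}.
\end{proof}

\begin{cor}
\label{cor:ess}
A compact set $K\subset\C^*$ is the essential spectrum of a non-periodic weighted automorphism if and only if it separates $0$ from $\infty$. In addition, Problem~\ref{prob:GK} has a negative answer.
\end{cor}

\begin{proof}
Sufficiency is Theorem~\ref{thm:real}. Suppose that $0$ lies in the component $\Omega$ of $\hat\C\setminus\sigma_e(T)$ containing $\infty$. By Fredholm theory \cite[Chapter~IV, \S5]{Kato}, $\sigma(T)\cap\Omega$ has no accumulation point in $\Omega$. Hence $\Omega\setminus\sigma(T)$ is connected and contains $0$ and $\infty$, contrary to Theorem~\ref{thm:sep}. For the last claim, apply Theorem~\ref{thm:real} to $K=\{z:|z-1|=2\}$.
\end{proof}

\subsection{Jordan curves}

The two additional eigenvalues in Theorem~\ref{thm:real} cannot always be omitted. For Jordan curves we can say exactly when they can.

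\begin{thm}
\label{thm:jordan}
Let $\Gamma\subset\C^*$ be a Jordan curve with interior $\Omega_0$ and exterior $\Omega_\infty\subset\hat\C$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\Gamma$ is the spectrum of a non-periodic weighted automorphism.
\item $\Gamma$ is the spectrum of a non-periodic weighted automorphism of a unital RKHA.
\item We have $0\in\Omega_0$, and there are $a,b\in\Gamma$ such that the sets $\overline{\Omega_0}/a$ and $b/\overline{\Omega_\infty}$ are both closed under multiplication.
\end{enumerate}
\end{thm}

\begin{proof}
See Section~\ref{sec:jordan}.
\end{proof}

\begin{cor}
\label{cor:smooth}
A regular $C^1$ Jordan curve in $\C^*$ is the spectrum of a non-periodic weighted automorphism if and only if it is a centered circle.
\end{cor}

\begin{proof}
Centered circles satisfy (iii). Conversely, (iii) makes $\Sigma=\overline{\Omega_0}/a$ a compact semigroup, so $\Sigma\subseteq\overline\D$. Its boundary $\Gamma/a$ passes through $1$, where its tangent must be vertical. For each $\theta\in\R$ there are therefore points $\zeta_n=1+i\theta/n+o(1/n)$ in $\Sigma$, and $\zeta_n^n\to e^{i\theta}$. It follows that $\T\subseteq\partial\Sigma=\Gamma/a$. A Jordan curve that contains $\T$ equals $\T$.
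\end{proof}

\section{Separation of the spectrum}
\label{sec:separation}

Throughout this section, $T$, $E$, $\Omega_0$, and $\Omega_\infty$ are as in Theorem~\ref{thm:sep}. We do not yet know that $\Omega_0\neq\Omega_\infty$. Set
\[
\rho=\inf\{|z|:z\in\Omega_\infty\}\in[0,\infty),\qquad
R=\sup\{|z|:z\in\Omega_0\}\in(0,\infty].
\]

\subsection{Gap estimate}

A sufficiently lacunary power series that continues analytically to a point $t_0$ converges for $|t|<|t_0|$. The next lemma is a version of this principle for series that are only approximately lacunary.

\begin{lem}
\label{lem:gap}
Let $D\subseteq\C$ be a domain containing $0$, and let $t_0\in D$, $C_0\geq1$, and $\varepsilon>0$. There exist a compact set $Q\subset D$ and integers $B,L\geq1$ with the following property. Let $n\geq1$, let $\Lambda\subseteq\Z$ be an $L$-separated set containing $n$, and let $F$ be holomorphic in $D$. Suppose that the Taylor coefficients of $F$ at $0$ satisfy
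\[
|c_j|\leq C_0^j\quad\text{for all $j\geq0$},\qquad
|c_j|\leq2^{-Bn}C_0^j\quad\text{for all $j\geq0$ with $j\notin\Lambda$}.
\]
Then $|c_nt_0^n|\leq4e^{\varepsilon n}\big(1+\sup_Q|F|\big)$.
\end{lem}

\begin{proof}
See Appendix~\ref{app:gap}.
\end{proof}

\subsection{Growth of the weights}

\begin{prop}
\label{prop:growth}
Let $r>\rho$ and $0<r'<R$. There exist a nonempty open set $W\subseteq X$ and a constant $C$ such that
\begin{equation}
\label{eq:growth}
|w_n(\varphi^{-n}x)|\leq Cr^n,\qquad |w_n(x)|\geq C^{-1}(r')^n,\qquad x\in W,\quad n\geq1.
\end{equation}
\end{prop}

\begin{proof}
The set $D=\{t\in\C:1/t\in\Omega_\infty\}$ is a domain containing $0$. For each $t\in D$, at least one of the operators $I-tT$ and $I-t\check T$ is invertible. Given $f\in A$ and $y\in X$, let $F_{f,y}(t)$ be the value at $y$ of $(I-tT)^{-1}f$ or of $(I-t\check T)^{-1}(f|_X)$, whichever is defined. When both are defined they agree, since the restriction of the first to $X$ solves the equation defining the second. Thus $F_{f,y}$ is holomorphic in $D$, and
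\[
F_{f,y}(t)=\sum_{j\geq0}w_j(y)f(\varphi^jy)\,t^j
\]
near $0$. Resolvents are locally bounded, so for every compact $Q\subset D$ we have
\begin{equation}
\label{eq:resolvent}
\sup_Q|F_{f,y}|\leq C_Q\|f\|,
\end{equation}
with $C_Q$ independent of $f$ and $y$.

Since $r>\rho$, we can choose $t_0\in D\setminus\{0\}$ and $\varepsilon>0$ with $e^{3\varepsilon}\leq r|t_0|$. Let $Q,B,L$ be given by Lemma~\ref{lem:gap} for $C_0=\max(1,\|w\|_\infty)$. Passing from $T$ to $T^{-1}$ replaces $E$ by $1/E$ and $\rho$ by $1/R$. We can therefore make the same choices for $T^{-1}$, with $1/r'$ in place of $r$, and obtain $\varepsilon',B',L'$.

Let $W_0$ be given by \ref{A3} for $\max(L,L')$, and let $g$ be given by \ref{A1} for $W_0$. Define
\[
W=\big\{x\in X:|g(x)|>\max(1/2,\,e^{-\varepsilon/B},\,e^{-\varepsilon'/B'})\big\}.
\]
This is a nonempty open subset of $W_0$.

Fix $x\in W$ and $n\geq1$, and put $y=\varphi^{-n}x$ and $f=g^{Bn}$. The set $\Lambda=\{j\in\Z:\varphi^jy\in W_0\}$ is $L$-separated and contains $n$. The coefficients $c_j=w_j(y)g(\varphi^jy)^{Bn}$ of $F_{f,y}$ satisfy the hypotheses of Lemma~\ref{lem:gap}. By that lemma, \eqref{eq:resolvent}, and \ref{A2},
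\[
|w_n(y)|\,e^{-\varepsilon n}|t_0|^n\leq|c_nt_0^n|\leq4e^{\varepsilon n}\big(1+C_Q\|g^{Bn}\|\big)\leq Ce^{2\varepsilon n},
\]
where $C$ depends on neither $x$ nor $n$. This is the first inequality in \eqref{eq:growth}. The same argument for $T^{-1}$ gives $|w_{-n}(\varphi^nx)|\leq C(r')^{-n}$, after enlarging $C$. Since $w_{-n}(\varphi^nx)=1/w_n(x)$, this is the second inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sep}}

Suppose that $\Omega_0=\Omega_\infty$. Then $\rho=0$, and we may apply Proposition~\ref{prop:growth} with $0<r<\min_X|w|$. The first inequality in \eqref{eq:growth} gives $(\min_X|w|)^n\leq Cr^n$ for all $n$, which is impossible. This proves (i).

If $R\leq\rho$, the circle $R\T$ is disjoint from the open sets $\Omega_0$ and $\Omega_\infty$. If $\rho<R$, apply Proposition~\ref{prop:growth} with $\rho<r<r'<R$. Whenever $x$ and $\varphi^nx$ both lie in $W$, with $n\geq1$, we get
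\[
C^{-1}(r')^n\leq|w_n(x)|\leq Cr^n.
\]
Consequently, there is $n_0$ such that $W\cap\varphi^n(W)=\emptyset$ for all $n>n_0$. In particular, $W$ contains no periodic point. Any point of $W$ therefore has an open neighborhood in $W$ that is also disjoint from its first $n_0$ images, and this neighborhood is wandering. This proves (ii). \qed

\section{Realization in reproducing kernel Hilbert algebras}
\label{sec:realization}

\subsection{Algebras of one-sided sequences}
\label{sec:onesided}

Let $G\subseteq\D$ be an open set containing $0$, and let $\nu$ be normalized area measure on $G$. Using convolution with respect to multiplication in $\overline\D$, define the finite measure
\[
\tilde\nu=\sum_{k\geq0}\frac{\nu^{*k}}{(k+1)^2},\qquad \nu^{*0}=\delta_1.
\]
Since $\sum_{i+j=k}(i+1)^{-2}(j+1)^{-2}\leq14(k+1)^{-2}$, we have
\begin{equation}
\label{eq:subconv}
\tilde\nu*\tilde\nu\leq14\,\tilde\nu.
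\end{equation}

Let $P$ be the closure of the analytic polynomials in $L^2(\tilde\nu)$, and let $\cH_G$ be its dual. We identify $\ell\in\cH_G$ with the sequence $(\ell(z^n))_{n\geq0}$. Then $\cH_G$ is a reproducing kernel Hilbert space on $\{0,1,2,\dots\}$, with kernel
\[
\sum_{k\geq0}\frac{\kappa(m,n)^k}{(k+1)^2},\qquad \kappa(m,n)=\int\bar z^mz^n\,d\nu.
\]
This is a kernel of the type described in Section~\ref{sec:rkha}. The shift $(Sf)(n)=f(n+1)$ is the transpose of multiplication by $z$ on $P$. It is thus bounded on $\cH_G$, and the two operators have the same spectrum.

Recall that a \emph{Carath\'eodory domain} is a bounded simply connected domain $G$ whose boundary is also the boundary of the unbounded component of $\C\setminus\overline G$. By the Farrell--Markushevich theorem \cite[Chapter~I, \S3]{Gaier}, the polynomials are dense in the Bergman space of such a domain.

\begin{prop}
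\label{prop:onesided}
With notation as above, the following hold.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} $\cH_G$ is a unital RKHA.
\item\label{H2} Let $\lambda\in G$ and $h\in\cH_G$. Then every sequence $f$ with $f(n+1)-\lambda f(n)=h(n)$ for $n\geq0$ belongs to $\cH_G$. There is exactly one such sequence for each value of $f(0)$.
\item\label{H3} If $\overline G$ contains $1$, is closed under multiplication, and has connected complement, then $\sigma(S)\subseteq\overline G$.
\item\label{H4} Suppose that $\overline G\subset\D$ and $\overline G\cdot\overline G\subset G$. Suppose also that either $\C\setminus\overline G$ is connected or $G$ is a Carath\'eodory domain. Then $\sigma(S)\subseteq\overline G\cup\{1\}$, and $1$ is a simple isolated eigenvalue of $S$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:subconv}, every polynomial $p$ satisfies
\[
\iint|p(z_1z_2)|^2\,d\tilde\nu(z_1)\,d\tilde\nu(z_2)\leq14\int|p|^2\,d\tilde\nu.
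\]
Thus $z^n\mapsto z^n\otimes z^n$ extends to a bounded operator $P\to P\otimes P$. Its transpose is pointwise multiplication of sequences. Since $\tilde\nu\geq\delta_1$, evaluation at $1$ is bounded on $P$, and it corresponds to the constant sequence $1$. This proves \ref{H1}.

For \ref{H2}, choose $\delta>0$ with $\{|z-\lambda|\leq3\delta\}\subset G$. Averaging Cauchy's formula over circles, and using $\tilde\nu\geq\nu/4$, we obtain
\[
\sup_{|z-\lambda|\leq\delta}|p|^2\leq C\int_{2\delta<|z-\lambda|<3\delta}|p|^2\,d\tilde\nu.
\]
Hence evaluation at $\lambda$ is bounded on $P$, so $(\lambda^n)_{n\geq0}\in\cH_G$. Splitting the integral of $|p|^2$ at $|z-\lambda|=\delta$, we also get $\|p\|\leq C'\|(z-\lambda)p\|$. Multiplication by $z-\lambda$ is therefore bounded below on $P$, and $S-\lambda$ is onto. Any two solutions of the recurrence differ by a multiple of $(\lambda^n)$, which proves \ref{H2}.

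Under the hypotheses of \ref{H3}, $\tilde\nu$ is carried by $\overline G$. For $\lambda\notin\overline G$, Runge's theorem shows that $(z-\lambda)^{-1}$ is a uniform limit of polynomials on $\overline G$. Multiplication by this function preserves $P$ and inverts multiplication by $z-\lambda$.

Under the hypotheses of \ref{H4}, the measures $\nu^{*k}$ with $k\geq2$ are carried by the compact subset $\overline G\cdot\overline G$ of $G$. On that set, $|p|\leq C\|p\|_{L^2(\nu)}$. Thus $\|p\|^2_{L^2(\tilde\nu)}$ is comparable to $|p(1)|^2+\|p\|^2_{L^2(\nu)}$. Let $P_0$ be the closure of the polynomials in $L^2(\nu)$. The map $p\mapsto(p(1),p)$ identifies $P$ with a closed subspace of $\C\oplus P_0$. The images of $z^n$ converge to $(1,0)$, so this subspace is all of $\C\oplus P_0$. Multiplication by $z$ acts as the identity on the first summand. On the second, its spectrum lies in $\overline G$, by Runge's theorem in the first case and by the Farrell--Markushevich theorem in the second. This proves \ref{H4}.
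\end{proof}

\subsection{Algebras of two-sided sequences}
\label{sec:twosided}

Fix two sets $G_+$ and $G_-$ as above, with algebras $\cH_\pm$ and shifts $S_\pm$, and fix $a,b\in\C^*$. For $f\colon\Z\to\C$, set $f_\pm(n)=f(\pm n)$ for $n\geq0$, and define
\[
A=\{f\colon\Z\to\C:\ f_+\in\cH_+,\ f_-\in\cH_-\}.
\]
This is the closed unital subalgebra of $\cH_+\oplus\cH_-$ given by $f_+(0)=f_-(0)$, so it is a unital RKHA.

By \ref{H2} with $\lambda=0$, a sequence belongs to $\cH_\pm$ if and only if its shift does. It follows that $A$ contains all finitely supported sequences, and that $(Uf)(n)=f(n+1)$ defines a non-periodic automorphism of $A$. It also follows that
\[
w(n)=\begin{cases}a,&n\geq0,\\ b,&n<0,\end{cases}
\]
is an invertible element of $A$. Set $T=wU$. The reflection $n\mapsto-n$ carries $T^{-1}$ to the operator built in the same way from $(G_-,G_+,1/b,1/a)$ in place of $(G_+,G_-,a,b)$.

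\begin{prop}
\label{prop:twosided}
The operator $T$ has the following properties.
\begin{enumerate}[(i)]
\item A point $\lambda\in\C^*$ lies outside $\sigma(T)$ if $\lambda/a\in G_+$ and $b/\lambda\notin\sigma(S_-)$. The same holds if $b/\lambda\in G_-$ and $\lambda/a\notin\sigma(S_+)$.
\item If $b/a\in G_+\cap G_-$ and $1$ is a simple isolated eigenvalue of both $S_+$ and $S_-$, then $a$ and $b$ are simple isolated eigenvalues of $T$.
\end{enumerate}
\end{prop}

\begin{proof}
For $f,h\in A$, the equation $(T-\lambda)f=h$ is equivalent to the system
\begin{equation}
\label{eq:system}
(aS_+-\lambda)f_+=h_+,\qquad (b-\lambda S_-)f_-=S_-h_-.
\end{equation}
In the first case of (i), the second equation has a unique solution $f_-\in\cH_-$. By \ref{H2}, the first equation then has a unique solution $f_+\in\cH_+$ with $f_+(0)=f_-(0)$. Thus $T-\lambda$ is bijective. In the second case, we solve the equations in the opposite order.

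For (ii), the closed subspace $N=\{f\in A:f_+=0\}$ is $T$-invariant. The map $f\mapsto f_+$ identifies $A/N$ with $\cH_+$, and the operator induced by $T$ with $aS_+$. Since $b/a\in G_-$, it follows from \eqref{eq:system} and \ref{H2} that $T-a$ is bijective on $N$. Hence $T-\lambda$ is invertible on $N$ and on $A/N$, and thus on $A$, for all $\lambda\neq a$ near $a$. The Riesz projection at $a$ vanishes on $N$ and induces a projection of rank one on $A/N$. It therefore has rank one. The claim for $b$ follows by reflection.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:real}}

We first divide the sphere into two parts along a subset of $K$. Let $\Omega_0$ be the component of $\hat\C\setminus K$ containing $0$, which is bounded by hypothesis. Let $O_-$ be the component of $\hat\C\setminus\overline{\Omega_0}$ containing $\infty$, and let $O_+=\hat\C\setminus\overline{O_-}$. Then
\[
\Omega_0\subseteq O_+,\qquad \partial O_-\subseteq\partial\Omega_0\subseteq K.
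\]
These inclusions have three consequences. First, every point outside $K$ belongs to $O_+$ or $O_-$. Second, $\hat\C\setminus\overline{O_+}=O_-$, which is connected. Third, the component of $O_+$ containing $0$ has boundary equal to $\partial O_-$. Moreover, $O_-$ is simply connected, being a component of the complement of a continuum.

Choose $\eta\in(0,1)$ with $K\subset\{\eta<|z|<1/\eta\}$. Each of the sets $O_+$ and $1/O_-$ contains $\eta\D$ and is contained in $\eta^{-1}\D$. Given $|a|>\eta^{-3}$ and $0<|b|<\eta^3$, put
\[
G_+=O_+/a,\qquad G_-=b/O_-.
\]
Then $\overline{G_\pm}\subset\D$ and $\overline{G_\pm}\cdot\overline{G_\pm}\subset G_\pm$. The complement of $\overline{G_+}$ is connected, and $G_-$ is a Carath\'eodory domain. Thus \ref{H4} applies to both sets.

Let $T_1$ be the operator from Section~\ref{sec:twosided}, and let $\lambda\in\C^*$ lie outside $K\cup\{a,b\}$. If $\lambda\in O_+$, then $\lambda/a\in G_+$ and $b/\lambda\notin\overline{G_-}\cup\{1\}$. If $\lambda\in O_-$, then $b/\lambda\in G_-$ and $\lambda/a\notin\overline{G_+}\cup\{1\}$. Proposition~\ref{prop:twosided}(i) therefore gives $\sigma(T_1)\subseteq K\cup\{a,b\}$. Since $b\in O_+$ and $a\in O_-$, part (ii) shows that $a$ and $b$ are simple isolated eigenvalues.

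It remains to put all of $K$ into the essential spectrum. The Sobolev space $H^2(\R^3)$ is an RKHA. Indeed, $m(\xi)=(1+|\xi|^2)^{-2}$ is integrable on $\R^3$ and satisfies $m*m\leq Cm$, and boundedness of multiplication on the tensor square follows from the Cauchy--Schwarz inequality on the Fourier side. Let $A_2$ be the restriction of this space to $K\times[0,1]\subset\C\times\R$. It is a unital RKHA that contains the restriction of every function smooth near that set.

Let $T_2$ be multiplication by the coordinate $z\in K$ on $A_2$. For $\lambda\notin K$, the operator $T_2-\lambda$ is invertible. For $\lambda\in K$, its range is annihilated by the linearly independent evaluations at the points of $\{\lambda\}\times[0,1]$. Hence $\sigma(T_2)=\sigma_e(T_2)=K$. The operator $T_1\oplus T_2=(w\oplus z)(U\oplus I)$ has all the required properties. \qed

\section{Jordan curves}
\label{sec:jordan}

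We now prove Theorem~\ref{thm:jordan}. The implication (ii)$\Rightarrow$(i) is trivial. We use the fact that no proper closed subset of a Jordan curve disconnects the sphere.

\subsection{Sufficiency}

Assume (iii), and set $G_+=\Omega_0/a$ and $G_-=b/\Omega_\infty$. Their closures are compact semigroups, so these open sets lie in $\D$. Both satisfy the hypotheses of \ref{H3}. By Proposition~\ref{prop:twosided}(i), the operator $T$ from Section~\ref{sec:twosided} has $\sigma(T)\subseteq\Gamma$. Since $\sigma(T)$ separates $0$ from $\infty$, it equals $\Gamma$. This proves (ii).

\subsection{Analytic continuation along a wandering orbit}

Assume from now on that $T$ is a non-periodic weighted automorphism with $\sigma(T)=\Gamma$. By Theorem~\ref{thm:sep}(i), we have $0\in\Omega_0$ and $E=\Gamma$. If $\Gamma$ is a centered circle, (iii) holds and we are done. Otherwise, $\Gamma$ contains no centered circle, and Theorem~\ref{thm:sep}(ii) provides a nonempty wandering open subset of $X$. By \ref{A1}, there are then $g\in A$ and $x\in X$ with
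\begin{equation}
\label{eq:peak}
g(x)=\|g\|_\infty=1,\qquad |g(\varphi^jx)|\leq1/2\quad\text{for all $j\neq0$}.
\end{equation}

Let $R=\max_\Gamma|z|$, which is the spectral radius of $T$. The power series
\[
\Psi(s)=\sum_{n\geq0}\frac{s^n}{w_n(x)}
\]
has radius of convergence $r=\liminf_n|w_n(x)|^{1/n}$. Since $w_n=T^n1$, we have $0<r\leq R$. Fix a singular point $a$ of $\Psi$ with $|a|=r$. We will show that this point has the property required in (iii).

\begin{lem}
\label{lem:cont}
There is a holomorphic function $\Phi$ on $\Omega_0\times\Omega_0\times\Omega_\infty$ such that $\Phi(\lambda,\mu,z)=\Psi(\lambda\mu/z)$ near $(0,0,\infty)$.
\end{lem}

\begin{proof}
For $M\geq1$, set $h_{M,\lambda}=(I-\lambda T^{-1})^{-1}g^M$ and
\[
\Phi_M(\lambda,\mu,z)=\big[(I-z^{-1}T)^{-1}(h_{M,\lambda}\,h_{M,\mu})\big](x).
\]
In the coordinates $(\lambda,\mu,1/z)$, this is a holomorphic function on a domain in $\C^3$. On each compact set it is $O(\|g^M\|^2)$, which is $e^{o(M)}$ by \ref{A2}. Near $(0,0,\infty)$ it equals
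\[
\sum_{n,i,j\geq0}z^{-n}\lambda^i\mu^j\,w_n(x)\,w_{-i}(\varphi^nx)\,w_{-j}(\varphi^nx)\,g(\varphi^{n-i}x)^M g(\varphi^{n-j}x)^M.
\]
The terms with $i=j=n$ add up to $\Psi(\lambda\mu/z)$. By \eqref{eq:peak}, every other term contains a power of $g$ of modulus at most $2^{-M}$. Put $C_0=\max(\|w\|_\infty,\|1/w\|_\infty)$. On a small ball where $|\lambda|$, $|\mu|$, and $|1/z|$ are less than $1/(2C_0)$, we get
\[
|\Phi_M(\lambda,\mu,z)-\Psi(\lambda\mu/z)|\leq8\cdot2^{-M}.
\]
Lemma~\ref{lem:two} now shows that on each compact set $|\Phi_{M+1}-\Phi_M|\leq2^{-\theta M}e^{o(M)}$ for some $\theta>0$. Hence $\Phi_M$ converges locally uniformly, and its limit is the required function.
\end{proof}

The continuation of $\Psi$ given by Lemma~\ref{lem:cont} may be multivalued, so we have to keep track of its branch. Let $\cV$ be the component containing $(0,0,\infty)$ of the open set
\[
\{(\lambda,\mu,z)\in\Omega_0\times\Omega_0\times\Omega_\infty:\ |\lambda\mu/z|<r\}.
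\]
The identity $\Phi=\Psi(\lambda\mu/z)$ holds throughout $\cV$. Note that $\cV$ contains $\Omega_0\times\Omega_0\times\{\infty\}$ and $\{0\}\times\Omega_0\times\Omega_\infty$.

\begin{lem}
\label{lem:branch}
No point of $\Omega_0\times\Omega_0\times\Omega_\infty$ with $\lambda\mu/z=a$ lies in the closure of $\cV$.
\end{lem}

\begin{proof}
Near such a point, $(\lambda,\mu,s)$ with $s=\lambda\mu/z$ are holomorphic coordinates. In a small polydisc for these coordinates, the part where $|s|<r$ is convex. It meets $\cV$, so it lies in $\cV$. Fixing $\lambda$ and $\mu$, we find that $\Phi$ continues $\Psi$ to a neighborhood of $a$. This contradicts the choice of $a$.
\end{proof}

\subsection{Necessity}

We proceed in four steps.

\smallskip
\noindent\emph{Step 1: $r=R$ and $a\in\Gamma$.} Let $Z=\Gamma\cap R\T$, and take $p,q\in Z$. The point $z_0=pq/a$ has modulus at least $R$. Suppose that $z_0\notin Z$. Then the ray $\{\tau z_0:1\leq\tau\leq\infty\}$ is a compact subset of $\Omega_\infty$. The same is true of the ray starting at $z=\lambda\mu/a$, for $\lambda,\mu\in\Omega_0$ sufficiently close to $p,q$. The points $(\lambda,\mu,\tau z)$ with $1<\tau\leq\infty$ then lie in $\cV$, contrary to Lemma~\ref{lem:branch}.

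Thus $pq/a\in Z$. This gives $r=R$, and shows that $Z/a$ is a nonempty closed subsemigroup of $\T$. Such a semigroup contains $1$, so $a\in Z$. We record that
\begin{equation}
\label{eq:outer}
\Omega_0\times\Omega_0\times\{z\in\hat\C:|z|>R\}\subseteq\cV.
\end{equation}

\smallskip
\noindent\emph{Step 2: given $\mu\in\Omega_0$ and $p\in\Gamma$, we have $(\lambda,\mu,z)\in\cV$ for all $\lambda\in\Omega_0$ and $z\in\Omega_\infty$ sufficiently close to $p$.} By the Schoenflies theorem, there is a homeomorphism $\chi$ of $\C$ with $\chi(\T)=\Gamma$ and $\chi(\D)=\Omega_0$. For $\zeta\in\T$ and $0<\delta<1$, let $O_\zeta=\chi(\zeta+\delta\D)$. The sets $O_\zeta\cap\Omega_0$ and $O_\zeta\cap\Omega_\infty$ are connected. Since $|\mu|<R$, we can choose $\delta$ so small that $|\lambda\mu/z|<R$ for all $\zeta\in\T$ and all $\lambda,z\in O_\zeta$.

The connected sets
\[
(O_\zeta\cap\Omega_0)\times\{\mu\}\times(O_\zeta\cap\Omega_\infty),\qquad\zeta\in\T,
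\]
overlap for nearby values of $\zeta$, so their union is connected. The set with $\chi(\zeta)=a$ contains a point with $|z|>R$. By \eqref{eq:outer}, the whole union lies in $\cV$.

\smallskip
\noindent\emph{Step 3: $\Omega_0\cap s\D$ is connected for every $s>0$.} Suppose that it has a component $Y$ not containing $0$. Let $p$ be a point of least modulus in $\overline Y$. Then $0<|p|<s$. Since $Y$ is open, $p\notin Y$, and therefore $p\in\Gamma$.

Using $\chi$, choose an open neighborhood $O\subset s\D$ of $p$ such that $O\cap\Omega_0$ is connected. This intersection meets $Y$, so it lies in $Y$. The open set $O\cap\{|z|<|p|\}$ is thus disjoint from $\Omega_0$, and hence is contained in $\Omega_\infty$.

By Step 1, we can choose $\mu=ae^\omega\in\Omega_0$ with $|\omega|$ so small that $e^{\tau\omega}p\in O$ for $0\leq\tau\leq1$. Since $|\mu|<R$, we have $\operatorname{Re}\omega<0$. It follows that $e^{\tau\omega}p\in\Omega_\infty$ for $0<\tau\leq1$. Now choose $\tau_0\in(0,1)$ small, and then $\lambda\in\Omega_0$ close to $p$. By Step 2 and compactness, we can arrange that
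\[
(\lambda,\mu,e^{\tau_0\omega}\lambda)\in\cV,\qquad e^{\tau\omega}\lambda\in\Omega_\infty\quad\text{for $\tau_0\leq\tau\leq1$}.
\]
Along the path $z=e^{\tau\omega}\lambda$, we have $\lambda\mu/z=ae^{(1-\tau)\omega}$. The path therefore stays in $\cV$ for $\tau_0\leq\tau<1$, and ends at a point with $\lambda\mu/z=a$. This contradicts Lemma~\ref{lem:branch}.

\smallskip
\noindent\emph{Step 4: conclusion.} Let $(\lambda,\mu,z)\in\Omega_0\times\Omega_0\times\Omega_\infty$ satisfy $|\lambda\mu/z|<R$. By Step 3, we can move $\lambda$ to $0$ within $\Omega_0$ while preserving this inequality. Every such point thus belongs to $\cV$. A point with $\lambda\mu/z=a$ would lie in the closure of $\cV$, as we see by increasing $|z|$ slightly. By Lemma~\ref{lem:branch}, there is no such point.

We have shown that $\lambda\mu/a\in\overline{\Omega_0}$ for all $\lambda,\mu\in\Omega_0$. By continuity, $\overline{\Omega_0}/a$ is closed under multiplication. Applying this result to $T^{-1}$, whose spectrum is $1/\Gamma$, gives $b\in\Gamma$ such that $b/\overline{\Omega_\infty}$ is closed under multiplication. This proves (iii), and with it Theorem~\ref{thm:jordan}. \qed

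\section{Examples}
\label{sec:examples}

\subsection{Two spiral arcs}

For $c>0$, consider the Jordan curve
\[
\Gamma_c=\{e^{-c|\theta|+i\theta}:-\pi\leq\theta\leq\pi\}.
\]
With $a=1$ and $b=-e^{-c\pi}$, both sets in Theorem~\ref{thm:jordan}(iii) are equal to
\[
\{0\}\cup\{z\neq0:|z|\leq e^{-c|\arg z|}\},
\]
where $\arg z\in(-\pi,\pi]$. This set is closed under multiplication because $|\arg(zz')|\leq|\arg z|+|\arg z'|$. Hence $\Gamma_c$ is the spectrum of a non-periodic weighted automorphism. It meets every centered circle in at most two points.

\subsection{An off-center circle}

Let $K=\{z:|z-1|=2\}$. By Corollary~\ref{cor:smooth}, $K$ is not the spectrum of a non-periodic weighted automorphism. On the other hand, the operator $T_1$ in the proof of Theorem~\ref{thm:real} has spectrum contained in $K\cup\{a,b\}$, and equality holds by Theorem~\ref{thm:sep}.

In this example $G_\pm$ are discs. By the proof of \ref{H4}, $\cH_\pm$ is the direct sum of the constants and the dual of a Bergman space. The second summand consists of geometrically decaying sequences. The finitely supported ones correspond to derivatives at $0$, and are dense in it. The maximal ideal space of $A$ is therefore $X=\Z\cup\{\pm\infty\}$, the algebra is regular, and $\check A=C(X)$. Thus Problem~\ref{prob:GK} has a negative answer even for regular algebras with countable maximal ideal space.

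We note that this example conflicts with part (2) of \cite[Theorem~2.9]{KO}, as stated in the preprint. That statement would attach a periodic point to every circle that lies in $\sigma(\check T_1)$ and meets $\sigma(T_1)$ without being contained in it. The circle $2\T$ is of this kind, since $(\lambda^n/w_n(0))_{n\in\Z}$ is an eigenvector of $\check T_1$ whenever $|b|<|\lambda|<|a|$. However, the only periodic points are $\pm\infty$, where the weight takes the values $a$ and $b$. None of our proofs relies on results of \cite{KO}.

\section{Discussion}
\label{sec:discussion}

We have shown that the Kamowitz--Scheinberg theorem extends to every invertible weight as a separation theorem. When the spectrum on the uniform closure lies in a centered circle, separation forces the whole circle into the spectrum. No growth condition, peak point assumption, or restriction on periodic points is needed. In general, separation is the only restriction on the essential spectrum, even for reproducing kernel Hilbert algebras.

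The full spectrum is subject to further multiplicative constraints, which Theorem~\ref{thm:jordan} identifies for Jordan curves. We have not characterized the full spectra among arbitrary compact sets. The direct sum used at the end of Section~\ref{sec:realization} shows that any compact subset of $\C^*$ containing such a spectrum is again one. What remains is therefore to decide for which separating sets the two eigenvalues in Theorem~\ref{thm:real} can be placed inside the set or dispensed with.

\appendix

\section{Proof of the gap estimate}
\label{app:gap}

We prove Lemma~\ref{lem:gap}. The argument combines two classical tools: the removal of Taylor coefficients by a differential operator, as in proofs of the Fabry and P\'olya gap theorems, and the two-constants inequality, as in Ostrowski's work on overconvergence. See \cite{Bieberbach} for both.

\subsection{Choice of constants}

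Choose $0<r_0\leq(2e^2C_0)^{-1}$ with $r_0\overline\D\subset D$. Apply Lemma~\ref{lem:two} with $D_0=r_0\D$ and $Q_0=\{t_0\}$ to obtain $Q_1$ and $\theta$. Choose $\delta>0$ such that the closed $\delta$-neighborhood $Q$ of $Q_1$ lies in $D$. Let $r_1\geq1$ be an upper bound for $|t|$ on $Q$, and put $C_1=1+r_1/\delta$. Finally, choose $B$ and then $L$ so that
\begin{equation}
\label{eq:constants}
2^{\theta B}\geq C_0r_1,\qquad 2C_1B/L\leq\varepsilon.
\end{equation}

\subsection{Removal of the exceptional coefficients}

Given $n$, $\Lambda$, and $F$, let $N=Bn$ and $J=(\Lambda\cap[0,N])\setminus\{n\}$. The number $m$ of elements of $J$ is at most $N/L$. Define
\[
q(s)=\prod_{j\in J}\frac{j-s}{j-n},
\]
so that $q(n)=1$ and $q$ vanishes on $J$. If $m_-$ elements of $J$ lie below $n$ and $m_+$ lie above it, then $L$-separation gives
\[
\prod_{j\in J}|j-n|\geq L^m\,m_-!\,m_+!\geq(L/2)^m\,m!.
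\]
Using $y^m/m!\leq e^y$ for $y\geq0$, together with \eqref{eq:constants}, we obtain
\begin{equation}
\label{eq:q}
|q(k)|\leq\frac{(2(N+k)/L)^m}{m!}\leq e^{\varepsilon n}e^{2k},\qquad k\geq0.
\end{equation}

Let $F_1=q(t\,d/dt)F$. This function is holomorphic in $D$ and has Taylor coefficients $q(k)c_k$. If $m\geq1$, we apply the $m$ factors $j-t\,d/dt$ one at a time, reducing the radius of the neighborhood of $Q_1$ by $\delta/m$ at each step. By Cauchy's estimate, each step multiplies the supremum by at most $N+r_1m/\delta\leq C_1N$. Therefore
\begin{equation}
\label{eq:F1}
\sup_{Q_1}|F_1|\leq\frac{(2C_1N/L)^m}{m!}\sup_Q|F|\leq e^{\varepsilon n}\sup_Q|F|.
\end{equation}
This bound is trivial if $m=0$.

\subsection{Propagation of smallness}

Set $F_2(t)=F_1(t)-c_nt^n$. Its $k$th Taylor coefficient vanishes for $k\in\Lambda\cap[0,N]$, and equals $q(k)c_k$ for all other $k$. By \eqref{eq:q} and the hypotheses on $c_k$,
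\[
\sup_{D_0}|F_2|\leq e^{\varepsilon n}\Big(2^{-N}\sum_{k=0}^N2^{-k}+\sum_{k>N}2^{-k}\Big)\leq3e^{\varepsilon n}2^{-N}.
\]
By \eqref{eq:F1},
\[
\sup_{Q_1}|F_2|\leq e^{\varepsilon n}\sup_Q|F|+(C_0r_1)^n\leq e^{\varepsilon n}\Big(1+\sup_Q|F|\Big)(C_0r_1)^n.
\]
Lemma~\ref{lem:two} and \eqref{eq:constants} now give
\[
|F_2(t_0)|\leq3e^{\varepsilon n}\Big(1+\sup_Q|F|\Big)2^{-\theta Bn}(C_0r_1)^n\leq3e^{\varepsilon n}\Big(1+\sup_Q|F|\Big).
\]
Since $c_nt_0^n=F_1(t_0)-F_2(t_0)$ and $t_0\in Q_1$, the lemma follows from this estimate and \eqref{eq:F1}. \qed

\begin{thebibliography}{99}

\bibitem{Bieberbach}
L.~Bieberbach, \emph{Analytische Fortsetzung}, Springer, Berlin, 1955.

\bibitem{Gaier}
D.~Gaier, \emph{Lectures on Complex Approximation}, Birkh\"auser, Boston, 1987.

\bibitem{GLMPSS}
D.~Giannakis, M.~J. Latifi Jebelli, M.~Montgomery, P.~Pfeffer, J.~Schumacher, and J.~Slawinska, \emph{Second quantization for classical nonlinear dynamics}, arXiv:2501.07419 (2025).

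\bibitem{GM}
D.~Giannakis and M.~Montgomery, \emph{An algebra structure for reproducing kernel Hilbert spaces}, Banach J. Math. Anal. \textbf{19} (2025).

\bibitem{Go}
E.~A. Gorin, \emph{What does the spectrum of an endomorphism of the disc algebra look like?} (Russian), Zap. Nauchn. Sem. LOMI \textbf{126} (1983), 55--68.

\bibitem{GK}
E.~A. Gorin and A.~K. Kitover, \emph{The spectrum of an endomorphism in a commutative Banach algebra}, in: Linear and Complex Analysis Problem Book, Lecture Notes in Math. 1043, Springer, Berlin, 1984.

\bibitem{Jo}
B.~E. Johnson, \emph{Automorphisms of commutative Banach algebras}, Proc. Amer. Math. Soc. \textbf{40} (1973), 497--499.

\bibitem{KS}
H.~Kamowitz and S.~Scheinberg, \emph{The spectrum of automorphisms of Banach algebras}, J. Funct. Anal. \textbf{4} (1969), 268--276.

\bibitem{Kaniuth}
E.~Kaniuth, \emph{A Course in Commutative Banach Algebras}, Springer, New York, 2009.

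\bibitem{Kato}
T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{Ki79}
A.~K. Kitover, \emph{Spectral properties of weighted automorphisms in uniform algebras} (Russian), Zap. Nauchn. Sem. LOMI \textbf{92} (1979), 288--293.

\bibitem{Ki11}
A.~K. Kitover, \emph{Spectrum of weighted composition operators: part 1. Weighted composition operators on $C(K)$ and uniform algebras}, Positivity \textbf{15} (2011), 639--659.

\bibitem{Ki26}
A.~Kitover, \emph{The spectrum of weighted composition operators in spaces of continuously differentiable functions}, arXiv:2612.33546 (2026).

\bibitem{KO}
A.~Kitover and M.~Orhon, \emph{Spectrum of weighted composition operators. Part XII. Kamowitz--Scheinberg theorem revisited}, arXiv:2510.16910 (2025).

\bibitem{Sc}
S.~Scheinberg, \emph{The spectrum of an automorphism}, Bull. Amer. Math. Soc. \textbf{78} (1972), 621--623.

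\end{thebibliography}

\end{document}
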